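# Explicit Universal Codes for the Diversity-Multiplexing Tradeoff of Selective-Fading Multiple-Access MIMO Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*— We construct explicit codes that achieve the optimal diversity-multiplexing (DM) tradeoff of selective-fading multiple-access MIMO channels, for all numbers of users and antennas, all positive multiplexing rates, and every covariance of the Gaussian fading. The codes are deterministic and do not depend on the channel law. With $U$ users and $N$ fading slots, each used $T$ times, their error probability on *every* channel realization is at most a constant times $\exp(-NT\delta/(32U^2))$, where $\delta$ is the margin by which the realization avoids outage. This bound is attained at the smallest possible $T$, and its exponent is optimal up to the factor $32U^2$. No linear dispersion code satisfies a bound of this kind at all rates. Finally, we prove that the two-user code of Badr and Belfiore is DM tradeoff optimal for all rate pairs and any number of receive antennas.

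## I. INTRODUCTION

The DM tradeoff describes the high-SNR limits of point-to-point [1] and multiple-access [2] communication over fading multiple-input multiple-output (MIMO) channels. For a single user, the associated coding problem is solved. Lattices from cyclic division algebras give *approximately universal* codes, which are optimal under every fading law, over one fading block [3], [4] or several [5], [6].

For selective-fading multiple-access channels (MACs), Coronel, Gärtner, and Bölcskei [7] proposed a tradeoff formula and a design criterion, and posed the systematic construction of optimal codes as an open problem. Lu *et al.* [8] then showed that the formula fails for some covariances and that lattice codes cannot meet the criterion at high rates. For flat i.i.d. Rayleigh fading, random lattice codes are optimal [9], and an explicit construction is presented in [10]. The full-rank codes of [11] are known to be optimal at low rates. To our knowledge, no explicit optimal codes were available for general selective-fading MACs, and no MAC counterpart of the universal codes of [3]–[6] was known.

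*Contributions:* We solve the construction problem for channels whose $N$ slots can each be used $T$ times.

- Theorem 1 gives explicit codes whose error probability decays exponentially in the distance to outage, uniformly over channel realizations, rates, and SNR.
- Theorem 2 shows that, under any zero-mean Gaussian fading law, their error probability is within a polylogarithmic factor of that of the best code. One value of $T$, determined by the numbers of users and antennas, serves for all $N$, all covariances, and all positive multiplexing rates.
- Theorem 3 shows that the delay in Theorem 1 is minimal, that approximate universality in the single-user sense is impossible in general, and that nonlinear codes are necessary.
- Theorem 4 settles the optimality of the Badr–Belfiore code [12].

The construction combines multi-block division algebra lattices [4]–[6], Weil's bound, and the algebraic manipulation detection (AMD) code of Cramer *et al.* [14]. The idea of pruning a decoding list with an AMD code appears in Guruswami and Smith [15]. Valuations were used to obtain full joint rank in [11]. The new step is to combine these tools so that the randomness of the messages replaces that of a random codebook, simultaneously for all user subsets and all channels. We do not address decoding complexity, or law-dependent designs with $T$ below the minimum in Theorem 3.

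*Notation:* Each user has $M$ transmit antennas, and the receiver has $M_R$. We write $\mathcal U=\{1,\dots,U\}$ and, for quantities $x_u$ indexed by users, $x(\mathcal S)=\sum_{u\in\mathcal S}x_u$. Logarithms are natural, $[x]^+=\max(x,0)$, and $\|\cdot\|$ is the Frobenius norm. The relation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $U,M,M_R,N,T$ and on the fading law if one is specified, but not on the SNR, the rates, or the channel realization. The same applies to $O(1)$. The symbols $\doteq$ and $\dot\le$ compare SNR exponents.

## II. CHANNEL AND SIGNAL MODEL

In slot $n=0,\dots,N-1$ the receiver observes

$$\mathbf Y_n=\sqrt{\frac{\mathsf{SNR}}{M}}\sum_{u=1}^U\mathbf H_{u,n}\mathbf X_{u,n}+\mathbf Z_n,\tag{1}$$

where $\mathbf H_{u,n}$ is $M_R\times M$, $\mathbf X_{u,n}$ is $M\times T$, and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. Every codeword satisfies $\sum_n\|\mathbf X_{u,n}\|^2\le MNT$. The messages are independent and uniform. The receiver knows $\mathbf H=(\mathbf H_{u,n})$ and performs joint maximum-likelihood (ML) decoding.

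A typical instance of (1) is a frame of $T$ OFDM symbols with $N$ tones. If the scalar subchannels are independent and Gaussian with covariance $\mathbf R_{\mathbb H}$ across $n$, then (1) is the model of [7] with each slot used $T$ times. We assume no fading law until Section IV-C.

## III. PRELIMINARIES

User $u$ has a message set $\mathcal C_u$ and rate $R_u=\log|\mathcal C_u|/(NT)$. With $\mathbf H_{\mathcal S,n}=[\mathbf H_{u,n}]_{u\in\mathcal S}$, put

$$I(\mathcal S)=\frac1N\sum_n\log\det\Big(\mathbf I+\frac{\mathsf{SNR}}M\mathbf H_{\mathcal S,n}\mathbf H_{\mathcal S,n}^H\Big),\qquad \delta=\min_{\mathcal S\ne\emptyset}\big(I(\mathcal S)-R(\mathcal S)\big).$$

The channel is in outage when the *margin* $\delta=\delta(\mathbf H)$ is negative. The function $I$ is submodular, that is, $I(u|\mathcal F)=I(\mathcal F\cup\{u\})-I(\mathcal F)$ decreases as $\mathcal F$ grows.

Let $P_e(\mathbf H)$ be the probability, given $\mathbf H$, that some message is decoded incorrectly, and let $P_e=\mathbb E\,P_e(\mathbf H)$. A family of codes has multiplexing rates $\boldsymbol r$ if $R_u=r_u\log\mathsf{SNR}+O(1)$. Its diversity order is $\liminf(-\log P_e/\log\mathsf{SNR})$. The optimal DM tradeoff $d^\star(\boldsymbol r)$ is the supremum of the diversity order over all families and all $T$.

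We need a lattice of the type used in [4]–[6]. Choose a cyclic extension $L/\mathbb Q(i)$ of degree $M$, with Galois generator $\sigma$, and a Gaussian prime $\varpi$ inert in $L$. For example, take $L\subseteq\mathbb Q(i,e^{2\pi i/s})$ for an odd prime $s\equiv1\pmod M$, and let $\varpi$ divide a prime that is $1$ modulo $4$ and a primitive root modulo $s$. Define the ring

$$\Lambda=\bigoplus_{j=0}^{MN-1}\mathcal O_L\Pi^j,\qquad \Pi x=\sigma(x)\Pi,\qquad \Pi^{MN}=\varpi.$$

It is a free $\mathbb Z[i]$-module of rank $M^2N$. For $n=0,\dots,N-1$ it has the representation

$$\psi_n(x)=\mathrm{diag}(x,\sigma x,\dots,\sigma^{M-1}x),\qquad \psi_n(\Pi)=e^{2\pi i n/(MN)}\varpi^{1/(MN)}\mathbf P,$$

where $x\in\mathcal O_L$ and $\mathbf P$ is the cyclic shift matrix. The matrices $\psi_n(\Pi^M)$ are distinct scalars, and $\mathbf P$ together with the diagonal matrices generates $\mathbb C^{M\times M}$. Hence $(\psi_n)$ maps $\Lambda\otimes_{\mathbb Z[i]}\mathbb C$ onto $(\mathbb C^{M\times M})^N$, and it is an isomorphism by dimension. We regard an element of $\Lambda$ as a signal occupying $M$ channel uses in every slot.

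Set $\mathrm{val}(\sum_jx_j\Pi^j)=\min_j(MN\,\mathrm{ord}_\varpi(x_j)+j)$. For a nonzero element the minimum is attained at a unique $j$, and $\sigma$ preserves $\mathrm{ord}_\varpi$. Thus $\mathrm{val}(xy)=\mathrm{val}(x)+\mathrm{val}(y)$ and $\mathrm{val}(x+y)\ge\min(\mathrm{val}(x),\mathrm{val}(y))$. Also, $x\in\varpi^t\Lambda$ if and only if $\mathrm{val}(x)\ge tMN$.

*Lemma 1:* (a) Let $\mathbf D$ be a square matrix over $\Lambda$ with nonzero diagonal entries and $\mathrm{val}(D_{uu})<\mathrm{val}(D_{uv})$ for all $v\neq u$. Then $\prod_n|\det\psi_n(\mathbf D)|\ge1$.

(b) For positive definite $M\times M$ matrices $\mathbf Q_n$, put $\|\mathbf X\|_{\mathbf Q}^2=\sum_n\mathrm{Tr}(\mathbf X_n^H\mathbf Q_n\mathbf X_n)$ and $I_{\mathbf Q}=\frac1N\sum_n\log\det\mathbf Q_n$. For all $P>0$, $j\le T/M$, and $\mathbf X^\circ$,

$$\sum_{\mathbf X\in P^{-1}\Lambda^j}e^{-\|\mathbf X-\mathbf X^\circ\|_{\mathbf Q}^2}\lesssim\exp\big(jMN\,[2M\log P-I_{\mathbf Q}]^+\big).$$

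*Proof:* (a) Given a nonzero vector $\mathbf x$ over $\Lambda$, choose $u$ with $\mathrm{val}(x_u)$ minimal. Then $D_{uu}x_u$ is the unique term of least valuation in $(\mathbf{Dx})_u$, so $\mathbf{Dx}\neq\mathbf 0$. The determinant of the $\mathbb Z[i]$-linear map $\mathbf x\mapsto\mathbf{Dx}$ is therefore a nonzero Gaussian integer. Computed over $\mathbb C$, it equals $\prod_n\det\psi_n(\mathbf D)^M$.

(b) The sum factorizes, so let $j=1$. By (a) for $1\times1$ matrices and the arithmetic-geometric mean inequality, $\|x\|_{\mathbf Q}^2\ge e^{I_{\mathbf Q}/M}$ for nonzero $x\in\Lambda$. So $P^{-1}\Lambda$ is $\epsilon$-separated in this norm, with $\epsilon^2=P^{-2}e^{I_{\mathbf Q}/M}$. A Gaussian sum over an $\epsilon$-separated set in real dimension $2M^2N$ is $\lesssim\max(1,\epsilon^{-2M^2N})$. ■

## IV. CONSTRUCTING DM TRADEOFF OPTIMAL CODES

### A. The codes

Let $T=UMJ$ for an integer $J\ge1$, and let $\ell=4U+3$. User $u$ selects a prime $p=p_u>\ell+1$. We omit the index $u$ where possible. Put $q=p^{M^2NJ}$ and $\mathbb F=\mathbb F_{q^{2U}}$.

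A message is a pair $(a,w)\in\mathbb F_q\times\mathbb F$. Let $w_1,\dots,w_{2U}$ be the coordinates of $w$ in a basis over $\mathbb F_q$. The *outer codeword* is

$$c(a,w)=\Big(a,\ a^{2U+2}+\sum_{j=1}^{2U}w_ja^j;\ \ w,\ w^2,\ \dots,\ w^{\ell+1}\Big)\in G=\mathbb F_q^2\times\mathbb F^{\ell+1}.\tag{2}$$

Its second entry is the AMD tag of [14].

Expand (2) in bases over $\mathbb F_p$ and lift the digits to $\{0,\dots,p-1\}$. Identify $\mathbb Z^{2M^2NJ}$ with $\Lambda^J$ by taking real and imaginary parts of coordinates in a $\mathbb Z[i]$-basis. The first two entries of (2) then form one element $z\in\Lambda^J$. The entry $w^{j+1}$ becomes $y_j=(y_{j,1},\dots,y_{j,U})\in(\Lambda^J)^U$, for $j=0,\dots,\ell$.

Divide the $T$ channel uses into $U$ *segments* of length $MJ$. Let $\iota_u$ place a signal in segment $u$, with zeros elsewhere. Let $t$ be the least integer with $|\varpi|^t\ge2p^U$. User $u$ transmits

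$$\mathsf L_u(z,y_0,\dots,y_\ell)=\sum_{j=1}^{\ell}p^{-j}y_j+\iota_u\Big(p^{-1}z+p^{-\ell}\varpi^{-t}\sum_{v=1}^Up^{v-1}y_{0,v}\Big).\tag{3}$$

The map $\mathsf L_u$ is additive, and $\|\mathsf L_ue\|\lesssim1$ for every integer vector $e$ with entries in $(-2p,2p)$. Multiplying (3) by a fixed constant thus meets the power constraint.

The first term of (3) acts like a random codebook and keeps the list of plausible messages short. The term containing $z$ removes the wrong messages from this list. The last term separates all codewords on channels far from outage.

With $b_u=2M\log p_u$, we have

$$q_u=e^{NTb_u/(2U)},\qquad|\mathbb F|=e^{NTb_u},\qquad R_u=\Big(1+\frac1{2U}\Big)b_u.\tag{4}$$

By Bertrand's postulate, every target rate can be met to within $O(1)$. Once the prime and the bases are fixed, encoding takes $O(1)$ operations in $\mathbb F_p$ followed by a linear map.

The analysis rests on two properties of the code. The first concerns the distribution of codeword differences. Let $G_0=\mathbb F_q^2\times\{0\}\subset G$, and let $\mu(d)$ be the number of message pairs with $c(a',w')-c(a,w)=d$, divided by $|\mathcal C|$. A hat denotes the Fourier transform on $G$.

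*Lemma 2:* There is a function $\nu\ge0$ on $G$ such that $\mu(d)\le(2U+1)\nu(d)$ for $d\ne0$, and $0\le\hat\nu\le\hat\kappa$, where

$$\kappa(d)=\frac{|\mathcal C|}{|G|}+\frac{\ell^2}{q}\,\mathbb 1\{d\in G_0\}.$$

*Proof:* Write $d=(d_1,d_2;d_3)$ and $W(w)=(w,\dots,w^{\ell+1})$. Let $\nu(d)$ be the number of pairs with $W(w')-W(w)=d_3$, divided by $|\mathcal C|$. Fix such a pair. We must have $a'=a+d_1$, and the condition on the tags is a polynomial equation in $a$ of degree at most $2U+1$. This equation is nontrivial when $d\ne0$:

- If $d_1\ne0$, the coefficient of $a^{2U+1}$ is $(2U+2)d_1\ne0$.
- If $d_1=0$ and $w\ne w'$, some coefficient $w_j'-w_j$ is nonzero.
- If $d_1=0$ and $w=w'$, then $d_2\ne0$ and there is no solution.

This proves the first assertion.

Both transforms vanish at characters that are nontrivial on $G_0$. At the other characters,

$$\hat\nu(\chi)=\frac{q^2}{|\mathcal C|}\Big|\sum_{w\in\mathbb F}\chi(W(w))\Big|^2,\qquad\hat\kappa(\chi)=|\mathcal C|\,\mathbb 1\{\chi=1\}+\ell^2q.$$

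Since $|\mathcal C|=q|\mathbb F|$, we have $\hat\nu(1)=|\mathcal C|$. Weil's bound [16, Th. 5.38] states that a nontrivial additive character, summed over the values of a polynomial of degree $k$ prime to $p$, has modulus at most $(k-1)|\mathbb F|^{1/2}$. Here $1\le k\le\ell+1<p$, so $\hat\nu(\chi)\le\ell^2q$ for $\chi\ne1$. ■

The second property is a joint determinant bound. Unlike the criterion of [7], it permits a loss proportional to the rate.

*Lemma 3:* For each $u\in\mathcal S$, let $\mathbf E_u$ be the difference of the signals (3) for two distinct messages. Stack these differences. One can select $|\mathcal S|M$ channel uses such that the resulting square submatrices $\tilde{\mathbf E}_n$ satisfy

$$\prod_n|\det\tilde{\mathbf E}_n|^2\gtrsim e^{-N(5U+3)b(\mathcal S)}.$$

*Proof:* The row $p^\ell\varpi^t\mathbf E_u$ belongs to $\Lambda^{UJ}$, and its entries outside segment $u$ lie in $\varpi^t\Lambda$.

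Suppose $w\ne w'$. The difference of the sums $\sum_vp^{v-1}y_{0,v}$ is then nonzero, and its $\mathbb Z[i]$-coordinates have modulus less than $|\varpi|^t$. Hence some entry in segment $u$ is not in $\varpi^t\Lambda$. If instead $w=w'$, then $z\ne z'$, and the row is nonzero in segment $u$ and zero elsewhere.

In both cases, segment $u$ contains a nonzero entry whose valuation is smaller than that of every entry of the row outside this segment. Select its position for each $u\in\mathcal S$. Lemma 1(a) applies to the resulting matrix. The claim follows from $|p^\ell\varpi^t|\lesssim p^{\ell+U}=p^{5U+3}$. ■

### B. Error event analysis

As in [2], [7], [17], let $\mathcal E_{\mathcal S}$ be the event that the set of incorrectly decoded users is exactly $\mathcal S$.

*Theorem 1:* Let $T$ be any multiple of $UM$. For all primes $p_u>4U+4$, all SNRs, and every channel realization with margin $\delta\ge0$, the codes (2), (3) satisfy

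$$P_e(\mathbf H)\lesssim\exp\Big(-\frac{NT\,\delta}{32U^2}\Big)\tag{5}$$

and

$$P_e(\mathbf H)\lesssim e^{-NT\delta}+\exp\Big(-\frac{NT\min_uR_u}{4U+2}\Big).\tag{6}$$

*Proof:* Fix a nonempty $\mathcal S$. Absorb into $\mathbf H$ the power normalization and the factor $\sqrt{\mathsf{SNR}/(4M)}$, and compute $I$ from $\det(\mathbf I+\mathbf H_{\mathcal S,n}\mathbf H_{\mathcal S,n}^H)$. This changes $\delta$ by $O(1)$. The claims are trivial for bounded $\delta$, so we may still assume $\delta\ge0$. For $\mathcal F\subseteq\mathcal U$, define

$$\boldsymbol\Sigma_{\mathcal F,n}=\mathbf I+\mathbf H_{\mathcal F,n}\mathbf H_{\mathcal F,n}^H,\qquad g_{\mathcal F}(\mathbf Y)=\exp\Big(-\sum_n\mathrm{Tr}(\mathbf Y_n^H\boldsymbol\Sigma_{\mathcal F,n}^{-1}\mathbf Y_n)\Big).$$

The pairwise error probability for differences $\mathbf E_u$ is at most $g_\emptyset(\sum_u\mathbf H_u\mathbf E_u)$, with products taken slot by slot.

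*Step 1: Reduction to lattice sums.* For integer digit vectors $e=(e_u)_{u\in\mathcal S}$, consider

$$g_\emptyset\Big(\sum_u\mathbf H_u\mathsf L_ue_u\Big)\prod_{u,k}\Big[1-\frac{|e_{u,k}|}{2p_u}\Big]^+.$$

This function is nonnegative and finitely supported. It is positive definite, being a product of a Gaussian and triangular kernels. Summing it over the residue classes $e_u\equiv d_u\pmod{p_u}$ gives a function $f\ge0$ on $\prod_{u\in\mathcal S}G_u$ with $\hat f\ge0$.

Differences of lifted codewords have entries in $(-p_u,p_u)$, where each triangular factor is at least $1/2$. The union bound and Lemma 2 therefore give

$$\mathbb P(\mathcal E_{\mathcal S}|\mathbf H)\lesssim\sum_{d:\ \text{all }d_u\ne0}f(d)\prod_u\mu_u(d_u)\lesssim\sum_df(d)\prod_u\nu_u(d_u)\le\sum_df(d)\prod_u\kappa_u(d_u).$$

The last inequality follows from Parseval's identity and $\hat f\ge0$. Expanding the product yields $\mathbb P(\mathcal E_{\mathcal S}|\mathbf H)\lesssim\sum_{\mathcal A\subseteq\mathcal S}\Theta_{\mathcal A}$, where, with $\mathcal B=\mathcal S\setminus\mathcal A$,

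$$\Theta_{\mathcal A}=e^{NTR(\mathcal A)}\prod_{u\in\mathcal A}\frac1{|G_u|}\prod_{u\in\mathcal B}\frac1{q_u}\ \sum_eg_\emptyset\Big(\sum_{u\in\mathcal S}\mathbf H_u\mathsf L_ue_u\Big).\tag{7}$$

In (7), all entries of $e_u$ lie in $(-2p_u,2p_u)$. For $u\in\mathcal B$, the entries outside the $z$-part lie in $\{0,\pm p_u\}$. Thus $e_u$ takes $\lesssim|G_u|$ values for $u\in\mathcal A$, and $\lesssim q_u^2$ values for $u\in\mathcal B$.

*Step 2: Summing over individual users.* Let $u\notin\mathcal F$ and $\mathbf Q_n=\mathbf I+\mathbf H_{u,n}^H\boldsymbol\Sigma_{\mathcal F,n}^{-1}\mathbf H_{u,n}$, so that $I_{\mathbf Q}=I(u|\mathcal F)$. Completing the square gives

$$g_{\mathcal F}(\mathbf Y+\mathbf H_u\mathbf X)\,e^{-\|\mathbf X\|^2}=g_{\mathcal F\cup\{u\}}(\mathbf Y)\,e^{-\|\mathbf X-\mathbf X^\circ\|_{\mathbf Q}^2},\tag{8}$$

with $\mathbf X^\circ$ independent of $\mathbf X$. In our sums $\|\mathbf X\|\lesssim1$, so the factor $e^{-\|\mathbf X\|^2}$ costs only a constant.

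For $u\in\mathcal A$, fix the $z$-part and the $y_0$-part of $e_u$. There are $\lesssim q^2|\mathbb F|=|G_u|e^{-NT\ell b_u}$ choices. The remaining entries are mapped by $\mathsf L_u$ into a translate of $p^{-\ell}\Lambda^{UJ}$. Each point has $O(1)$ preimages, because it determines $y_\ell$ modulo $p$, then $y_{\ell-1}$ modulo $p$, and so on. By (8) and Lemma 1(b),

$$\frac1{|G_u|}\sum_{e_u}g_{\mathcal F}(\mathbf Y+\mathbf H_u\mathsf L_ue_u)\lesssim e^{-NT\min(I(u|\mathcal F),\,\ell b_u)}\,g_{\mathcal F\cup\{u\}}(\mathbf Y).\tag{9}$$

For the users in $\mathcal B$, fix the entries outside the $z$-parts, in $O(1)$ ways, and absorb their contribution into $\mathbf Y$. The $z$-parts occupy disjoint segments, and $g_{\mathcal F}$ factorizes over segments. Applying (8) and Lemma 1(b) to $p_u^{-1}\Lambda^J$ in each segment gives, for $\mathcal F\subseteq\mathcal A$,

$$\sum_{(e_u)_{u\in\mathcal B}}g_{\mathcal F}\Big(\mathbf Y+\sum_{u\in\mathcal B}\mathbf H_u\mathsf L_ue_u\Big)\lesssim\exp\Big(\frac{NT}U\sum_{u\in\mathcal B}[b_u-I(u|\mathcal F)]^+\Big).\tag{10}$$

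*Step 3: Two estimates of $\Theta_{\mathcal A}$.* List $\mathcal A$ as $u_1,u_2,\dots$ in order of decreasing rate. Let $k$ be the first index with

$$I(u_k|\{u_1,\dots,u_{k-1}\})>\ell b_{u_k},$$

and put $\mathcal A'=\{u_1,\dots,u_{k-1}\}$ and $\beta=b_{u_k}$. If there is no such index, put $\mathcal A'=\mathcal A$ and $\beta=0$. By (4) and the ordering, $R(\mathcal A\setminus\mathcal A')\le(U+\frac12)\beta$. Let $\delta'=\delta$ if $\mathcal A'\ne\emptyset$, and $\delta'=0$ otherwise.

For the first estimate, apply (9) successively to the users of $\mathcal A'$, and then to $u_k$ if it exists. The information terms for $\mathcal A'$ add up to $I(\mathcal A')$. Bound the remaining sums by their numbers of terms. This gives $\Theta_{\mathcal A}\lesssim e^{NTE_1}$ with

$$E_1=-\delta'+\Big(U+\frac12-\ell\Big)\beta+\frac{b(\mathcal B)}{2U}.$$

For the second estimate, apply (9) to the users of $\mathcal A'$, then (10) with $\mathcal F=\mathcal A'$, and count terms for $\mathcal A\setminus\mathcal A'$. Let $\mathcal B'=\{u\in\mathcal B:I(u|\mathcal A')<b_u\}$. Since $b_u\le R_u$ and $I$ is submodular,

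$$R(\mathcal A')-I(\mathcal A')+\frac1U\sum_{u\in\mathcal B}[b_u-I(u|\mathcal A')]^+\le R(\mathcal A'\cup\mathcal B')-I(\mathcal A'\cup\mathcal B')\le-\delta'.$$

Hence $\Theta_{\mathcal A}\lesssim e^{NTE_2}$ with

$$E_2=-\delta'+\Big(U+\frac12\Big)\beta-\frac{b(\mathcal B)}{2U}.$$

As $\ell=4U+3$,

$$\min(E_1,E_2)\le\frac{E_1+3E_2}4=-\delta'-\frac\beta4-\frac{b(\mathcal B)}{4U}.$$

If $\mathcal A'\ne\emptyset$, this is at most $-\delta$. If $\mathcal A'=\emptyset$, then $b(\mathcal A)\le U\beta$, and it is at most $-b(\mathcal S)/(4U)$. We conclude that

$$\mathbb P(\mathcal E_{\mathcal S}|\mathbf H)\lesssim\exp\Big(-NT\min\Big(\delta,\frac{b(\mathcal S)}{4U}\Big)\Big).\tag{11}$$

Since $b(\mathcal S)/(4U)=R(\mathcal S)/(4U+2)$, summing over $\mathcal S$ proves (6).

*Step 4: Large margins.* If $\delta\le(5U+3)b(\mathcal S)$, then (11) gives the bound in (5), because $4U(5U+3)\le32U^2$. Otherwise $R(\mathcal S)\le\delta$, and

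$$I(\mathcal S)-(5U+3)b(\mathcal S)\ge\delta-(5U+2)b(\mathcal S)\ge\frac{\delta}{5U+3}.$$

Lemma 3 and the arithmetic-geometric mean inequality then show that every pair of messages contributing to $\mathcal E_{\mathcal S}$ satisfies

$$\sum_n\mathrm{Tr}\big(\tilde{\mathbf E}_n^H(\mathbf I+\mathbf H_{\mathcal S,n}^H\mathbf H_{\mathcal S,n})\tilde{\mathbf E}_n\big)\ge c\exp\Big(\frac{\delta}{(5U+3)UM}\Big)$$

for a constant $c>0$. Since $\|\tilde{\mathbf E}_n\|\lesssim1$, the union bound gives

$$\mathbb P(\mathcal E_{\mathcal S}|\mathbf H)\lesssim\exp\big(NT\delta-c\,e^{\delta/((5U+3)UM)}\big)\lesssim e^{-NT\delta}.$$

Summing over $\mathcal S$ proves (5). ■

The first term in (6) is the union bound for random Gaussian codebooks. The explicit codes therefore match it on every channel whose margin is at most $\min_uR_u/(4U+2)$.

### C. Optimality for every covariance

Now let $\mathbf H$ be zero-mean jointly proper Gaussian and not identically zero. Arbitrary correlation across slots, antennas, and users is allowed. The tuple $(\mathbf H_{\mathcal S,n})_n$ is supported on a complex vector space $V_{\mathcal S}$. Define

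$$\gamma=\max_{\mathcal S}\ \max_{\emptyset\ne\mathcal N\subseteq\{0,\dots,N-1\}}\frac{\dim\{\mathbf H\in V_{\mathcal S}:\mathbf H_n=\mathbf 0\text{ for }n\notin\mathcal N\}}{|\mathcal N|}.\tag{12}$$

For every law, $0<\gamma\le UMM_R$. We do not need a formula for the outage probability. It suffices to know how fast it can grow with the rate.

*Lemma 4:* Let $\Phi=NI(\mathcal S)$. There is a constant $c_0$ such that, for all $x,y\ge0$ and all SNRs,

$$\mathbb P(\Phi\le x+y)\le(1+x+y)^N\,e^{\gamma y}\,\mathbb P(\Phi\le x+c_0).$$

*Proof:* Put $s=\mathsf{SNR}/M$. Give $V=V_{\mathcal S}$ the inner product in which the channel is standard Gaussian. Let $\lambda_n$ be the largest eigenvalue of $\mathbf H_n\mathbf H_n^H$. Partition $\{\Phi\le x+y\}$ according to the integers $a_n=\lfloor\log(1+s\lambda_n)\rfloor$. There are at most $(1+x+y)^N$ classes. Fix a class $\Omega$, and renumber the slots so that $a_1\ge\dots\ge a_N$.

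Let $V_j\subseteq V$ consist of the channels that vanish in all slots $n>j$. Let $\mathbf H^{(j)}$ be the orthogonal projection of $\mathbf H$ onto $V_j\cap V_{j-1}^\perp$. This projection vanishes on $V_{j-1}$, so it is a linear function of $\mathbf H_j,\dots,\mathbf H_N$. Thus $s\|\mathbf H^{(j)}\|^2\lesssim e^{a_j}$ on $\Omega$.

Choose $\tau\ge0$ with $\sum_n\min(\tau,a_n)=y$, or take $\tau=\infty$ if $\sum_na_n<y$. Define the linear contraction

$$\Psi\mathbf H=\sum_je^{-\min(\tau,a_j)/2}\,\mathbf H^{(j)}.$$

We have $\dim V_j\le\gamma j$, and $\min(\tau,a_j)$ is nonincreasing in $j$. Summation by parts shows that the real Jacobian of $\Psi$ is at least $e^{-\gamma y}$. A contraction does not decrease the Gaussian density, so $\mathbb P(\Psi\Omega)\ge e^{-\gamma y}\mathbb P(\Omega)$.

On $\Omega$ we have $s\|\Psi\mathbf H-e^{-\tau/2}\mathbf H\|^2\lesssim1$, and hence $\Phi(\Psi\mathbf H)\le\Phi(e^{-\tau/2}\mathbf H)+O(1)$. If $\tau=\infty$, the right side is $O(1)$. Otherwise, the scaling lowers the term $\log(1+s\lambda_n)$ of $\Phi$ by at least $\min(\tau,a_n)-\log2$ and raises no other term. In both cases $\Psi\Omega\subseteq\{\Phi\le x+c_0\}$. Summing over the classes completes the proof. ■

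*Theorem 2:* Let $T$ be a multiple of $UM$ with $T\ge32U^2\gamma$. In particular, $T=32U^3MM_R$ qualifies for every $N$ and every covariance. For every $\boldsymbol r$ with positive entries, the codes (2), (3) achieve $d^\star(\boldsymbol r)$. More precisely, as $\mathsf{SNR}\to\infty$,

$$P_e\le(\log\mathsf{SNR})^{O(1)}\,P_e',\tag{13}$$

where $P_e'$ is the error probability of any family with multiplexing rates $\boldsymbol r$ and any block length. The codes also achieve $d^\star(\boldsymbol r)$ for any multiple $T$ of $UM$ satisfying

$$T\ge\gamma\quad\text{and}\quad NT\min_ur_u\ge(4U+2)\,d^\star(\boldsymbol r).\tag{14}$$

*Proof:* Put $F_{\mathcal S}(y)=\mathbb P(NI(\mathcal S)\le Nr(\mathcal S)\log\mathsf{SNR}+y)$ and $P_{\rm out}=\max_{\mathcal S\neq\emptyset}F_{\mathcal S}(0)$. Since $r(\mathcal S)>0$, Lemma 4 shows that, for fixed $c\ge0$ and $0\le y\lesssim\log\mathsf{SNR}$,

$$F_{\mathcal S}(y)\le(\log\mathsf{SNR})^{O(1)}e^{\gamma y}F_{\mathcal S}(-c).\tag{15}$$

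The event $\mathsf{SNR}\|\mathbf H\|^2\le1$ shows that $P_{\rm out}\ge\mathsf{SNR}^{-O(1)}$.

By (5), $P_e(\mathbf H)\lesssim\min(1,e^{-\gamma N\delta})$. Averaging over the channel gives

$$P_e\lesssim\sum_{\mathcal S}\sum_{y=0}^\infty e^{-\gamma y}F_{\mathcal S}(y).$$

For a large constant $C$, the terms with $y>C\log\mathsf{SNR}$ contribute at most $P_{\rm out}$. Applying (15) to the other terms gives $P_e\le(\log\mathsf{SNR})^{O(1)}P_{\rm out}$.

Now consider any code, with $T'$ uses per slot. Given $\mathbf H$ and the messages outside $\mathcal S$, the power constraint bounds the mutual information for the users in $\mathcal S$ by $NT'(I(\mathcal S)+O(1))$. By Fano's inequality, there is a constant $c$ such that the conditional error probability is $\gtrsim1/\log\mathsf{SNR}$ on the event defining $F_{\mathcal S}(-c)$. With (15), we get $P_{\rm out}\le(\log\mathsf{SNR})^{O(1)}P_e'$. This proves (13).

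Under (14), the same computation with (6) gives $P_e\,\dot\le\,P_{\rm out}+\mathsf{SNR}^{-d^\star(\boldsymbol r)}$, which proves the last assertion. ■

*Example:* Consider OFDM with $\rho\le N$ consecutive independent taps and independent scalar subchannels. Each subchannel is a polynomial of degree less than $\rho$ evaluated at $N$ points. Those supported on $\mathcal N$ form a space of dimension $[|\mathcal N|-N+\rho]^+\le\rho|\mathcal N|/N$. Hence $\gamma=\rho UMM_R/N$, and the shortest code, $T=UM$, is optimal at all positive rates once $N\ge32U^2\rho M_R$.

For the system considered in [7], with $U=2$, $M=3$, $M_R=4$, and $\rho=2$, six OFDM symbols of 1024 tones therefore suffice. Here $d^\star\le24$, so by (14), 40 tones suffice when $r_1,r_2\ge1$.

## V. THE LIMITS OF UNIVERSALITY

Call a family of codes *$K$-universal*, for $K>0$, if $P_e(\mathbf H)\le\mathsf{SNR}^{o(1)}e^{-K\delta(\mathbf H)}$ uniformly over all channels with $\delta\ge0$. The single-user codes of [4]–[6] are $K$-universal for every $K$. Theorem 1 gives $K=NT/(32U^2)$ for all rate tuples. We now show that, with two or more users, no $K>NT$ is valid for all rate tuples. The proof builds on the pigeonhole argument of [8].

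A *linear dispersion code* is the image of a box of integer vectors of fixed dimension under a linear map. The box and the map may depend on the SNR.

*Theorem 3:* (a) If $T<UM$, then for any codes with $|\mathcal C_u|\ge2$ there are channels with $\delta\to\infty$ on which $P_e(\mathbf H)$ stays bounded away from zero.

(b) Let $U\ge2$, $m=NT\ge2$, and $0<(m-1)r_2<r_1$. Every $K$-universal family satisfies

$$K\le\frac{NT\,r_1}{r_1-(m-1)r_2}.$$

(c) At the rates in (b), if users 1 and 2 employ linear dispersion codes, the family is not $K$-universal for any $K>0$.

*Proof:* (a) Choose two messages for each user. In slot 0, the stacked $UM\times T$ difference matrix has a nonzero left null vector $(\mathbf v_1,\dots,\mathbf v_U)$. Let the first row of $\mathbf H_{u,0}$ be $\lambda\mathbf v_u$ if $\mathbf v_u\ne\mathbf 0$, and $\lambda$ times a fixed nonzero row otherwise. Set all other channel entries to zero. Then $\delta\to\infty$ as $\lambda\to\infty$. Yet switching the messages of the users with $\mathbf v_u\ne\mathbf 0$ does not change the received signal.

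(b) Use channels that are constant across slots and involve only the first antenna of each terminal. Then (1) becomes $\mathbf y=\sum_uh_u\mathbf x_u+\mathbf z$ in $\mathbb C^m$, with $\|\mathbf x_u\|\lesssim1$. Give users $3,\dots,U$ gains so large that they do not affect $\delta$. If a fraction $f$ of the message tuples has a competitor within distance $O(1)$ at the receiver, then $P_e(\mathbf H)\gtrsim f$.

Put $\Delta=R_1/(m-1)$ and $\xi=\epsilon\log\mathsf{SNR}$, where $0<\epsilon<r_1/(m-1)-r_2$. For $u=1,2$, call a message *crowded* if another message has its $\mathbf x_u$ within distance $e^{-(R_u+\xi)/2}$. The channel with $|h_u|^2=e^{R_u+\xi}$ and all other gains very large has $\delta\ge\xi$. By universality, the fraction of crowded messages tends to zero.

For each uncrowded message of user 2, choose any other message, with difference $\mathbf e_2$. Project the codebook of user 1 onto $\mathbf e_2^\perp$, which has real dimension $2m-2$. Partition a ball containing the projection into at most $|\mathcal C_1|/2$ cells of diameter $\lesssim e^{-m\Delta/2}$. At least half of the messages of user 1 share a cell with another message, at some difference $\mathbf e_1$. Keep the uncrowded ones.

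Fix $h_1=e^{m\Delta/2}=e^{(R_1+\Delta)/2}$. Then $\|h_1\mathbf e_1\|\ge e^{(\Delta-\xi)/2}\to\infty$, while the component of $h_1\mathbf e_1$ orthogonal to $\mathbf e_2$ is $O(1)$. Hence there is an $h^*$ with

$$\|h_1\mathbf e_1+h^*\mathbf e_2\|\lesssim1,\qquad e^{(\Delta-\xi)/2}\lesssim|h^*|\le\mathsf{SNR}^{O(1)}.\tag{16}$$

Since $\|h^*\mathbf e_2\|\lesssim h_1$, the distance remains $O(1)$ for all $h_2$ with $|h_2/h^*-1|\le1/h_1$.

Draw $h_2$ with density proportional to $|h_2|^{-2}$ on the annulus in (16), enlarged by a factor of two at both ends. Each of these discs has probability $\gtrsim h_1^{-2}/\log\mathsf{SNR}$, and a constant fraction of the message tuples has such a disc. Some $h_2$ in the annulus therefore gives

$$P_e(\mathbf H)\gtrsim\frac{e^{-m\Delta}}{\log\mathsf{SNR}},\qquad\delta\ge\Delta-\xi-R_2-O(1).$$

Thus $K(\Delta-\xi-R_2)\le m\Delta+o(\log\mathsf{SNR})$. Letting $\epsilon\to0$ proves (b).

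(c) Restrict the two boxes to sub-boxes with sides halved and rounded up. Each sub-box contains a constant fraction of the messages. Any difference of two of its points can be added to a constant fraction of all messages without leaving the original box. Choose one $\mathbf e_2$, and then one $\mathbf e_1$ by the pigeonhole argument, from these sub-boxes. Under universality the crowded fraction tends to zero, so $\|\mathbf e_u\|>e^{-(R_u+\xi)/2}$ for $u=1,2$, and (16) holds. At $h_2=h^*$ we get $P_e(\mathbf H)\gtrsim1$ and $\delta\gtrsim\log\mathsf{SNR}$, a contradiction. ■

## VI. A SHORT OPTIMAL CODE FOR THE FLAT-FADING CASE

A linear code can still be optimal under a particular fading law. We show this for the code of [12], with $U=2$, $M=N=1$, $T=2$, and i.i.d. Rayleigh fading. Its optimality was asserted in [12] for equal rates and in the conference version of [7] for all rates. However, [13] showed that the criterion of [7] fails for this code at high rates, and obtained optimality only for $r_1=r_2\le1/5$ and $M_R=2$. As in Section IV, we count the small determinants instead of bounding their minimum.

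Let $\mathcal O=\mathbb Z[i][\varphi]$ with $\varphi=(1+\sqrt5)/2$, and let $\sigma$ now be the automorphism $\sqrt5\mapsto-\sqrt5$ over $\mathbb Q(i)$. User $u$ forms $x_u=s_{u,0}+s_{u,1}\varphi$ from two symbols of a QAM constellation of size $\doteq\mathsf{SNR}^{r_u}$. The joint codeword is

$$\begin{bmatrix}\mathsf{SNR}^{-r_1/2}&0\\0&\mathsf{SNR}^{-r_2/2}\end{bmatrix}\begin{bmatrix}x_1&\sigma(x_1)\\\zeta x_2&\sigma(x_2)\end{bmatrix},\qquad\zeta\in\mathbb Q(i)\setminus\{0,\pm1\}.\tag{17}$$

The original code also multiplies the columns by fixed nonzero constants, which affects none of the estimates below.

*Theorem 4:* For every $M_R\ge1$ and every $(r_1,r_2)$, the code (17) achieves the optimal DM tradeoff of [2], namely

$$d^\star=\min\{M_R[1-r_1]^+,\ M_R[1-r_2]^+,\ d_{2,M_R}(r_1+r_2)\},$$

where $d_{2,M_R}$ is the point-to-point tradeoff of [1].

*Proof:* Assume $d^\star>0$, and put $r=r_1+r_2$ and $\bar r=\max(r_1,r_2)$. The squared minimum distance of user $u$ is $\gtrsim\mathsf{SNR}^{-r_u}$. The event $\mathcal E_{\{u\}}$ thus requires $\|\mathbf Z\|^2\gtrsim\mathsf{SNR}^{1-r_u}\|\mathbf H_u\|^2$, which has probability $\lesssim\mathsf{SNR}^{-M_R(1-r_u)}$.

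For the joint event, consider nonzero differences $e_1,e_2\in\mathcal O$. As observed in [7], [13], the unnormalized determinant is $\theta=z-\zeta\sigma(z)$, where $z=e_1\sigma(e_2)$. We claim that, for $A_1,A_2\le\mathsf{SNR}^{O(1)}$ and $D>0$, the number of such pairs with $|e_u|,|\sigma(e_u)|\le A_u$ and $|\theta|\le D$ is at most

$$\mathsf{SNR}^{o(1)}(A_1A_2D)^2.\tag{18}$$

The map $z\mapsto\theta$ is injective because $\zeta\ne\pm1$. Its image lies in a fixed fractional ideal, whose nonzero elements satisfy $|\theta\sigma(\theta)|\gtrsim1$. The points being counted obey $|\theta|\le D$ and $|\sigma(\theta)|\lesssim A_1A_2$. Rescale this region of $\mathbb C^2$ to unit size. The points, together with the origin, are then at mutual distances $\gtrsim(A_1A_2D)^{-1/2}$. So there are $\lesssim(A_1A_2D)^2$ nonzero values of $z$.

By the divisor bound, each ideal $z\mathcal O$ has $\mathsf{SNR}^{o(1)}$ divisors. The unit group of $\mathcal O$ has rank one, so each divisor has $O(\log\mathsf{SNR})$ generators $e_1$ in the permitted range. Since $z$ and $e_1$ determine $e_2$, (18) follows.

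Let $\lambda_1\ge\lambda_2$ be the squared singular values of the normalized difference matrix $\mathbf E$, and write $\max(1,\mathsf{SNR}\lambda_k)=\mathsf{SNR}^{\alpha_k}$. Up to $o(1)$, we have $1-\bar r\le\alpha_1\le1$ and $0\le\alpha_2\le1$. Divide the differences into $O(\log^2\mathsf{SNR})$ dyadic classes according to $\mathsf{SNR}^{\alpha_1}$ and $\mathsf{SNR}^{\alpha_2}$.

Within a class, (18) applies with $A_u^2\doteq\mathsf{SNR}^{r_u+\alpha_1-1}$ and $D^2\doteq\mathsf{SNR}^{r+\alpha_1+\alpha_2-2}$. The class therefore has $\dot\le\,\mathsf{SNR}^{2r+3\alpha_1+\alpha_2-4}$ members. Each has average pairwise error probability $\lesssim\mathsf{SNR}^{-M_R(\alpha_1+\alpha_2)}$. Its contribution to the union bound is $\dot\le\,\mathsf{SNR}^{-f}$, where

$$f=4-2r+(M_R-3)\alpha_1+(M_R-1)\alpha_2.$$

For $M_R=1$, we get $f\ge2-2r=d_{2,1}(r)$. For $M_R\ge3$, we get $f\ge(M_R+1)(1-\bar r)$. In both cases $f\ge d^\star$.

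For $M_R=2$, first discard the event $\det(\mathbf I+\mathsf{SNR}\,\mathbf H^H\mathbf H)<\mathsf{SNR}^r$, whose probability has exponent $d_{2,2}(r)$. On its complement, the contribution of one difference is at most

$$\mathsf{SNR}^{-r}\,\mathbb E\big\{\det(\mathbf I+\mathsf{SNR}\,\mathbf H^H\mathbf H)\,e^{-\mathsf{SNR}\|\mathbf{HE}\|^2/4}\big\}\lesssim\mathsf{SNR}^{2-r-3\alpha_1-3\alpha_2}.$$

To obtain this bound, diagonalize $\mathbf E\mathbf E^H$, apply Hadamard's inequality, and integrate over the two columns of $\mathbf H$ separately. Multiplying by the class size gives the exponent $2-r+2\alpha_2\ge2(1-\bar r)\ge d^\star$. ■
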